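\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\ord}{ord}
\title[Widths of generators and class groups]{Widths of generators and the class groups of half-factorial Dedekind domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Kim's theorem that a $p$-adically separated
abelian $p$-group $P$ with a half-factorial generating set has at most
$\max\{\aleph_0,|P/pP|\}$ elements, and of its consequences for class
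groups of Dedekind domains. To each generator we attach a number, its
width. Half-factoriality makes all widths finite, and a generator of
finite width is the only generator of least width in some coset of
some $p^rP$. Counting cosets finishes the proof. The argument uses
neither cross numbers nor the structure theory of finite abelian
groups. It also shows that every Dedekind domain whose class group is
the torsion subgroup of $\prod_{j\ge1}\Z/p^j\Z$ has infinite
elasticity.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

An element of a Dedekind domain may have many factorizations into
irreducibles. When the number of factors depends only on the element,
the domain is called \emph{half-factorial}. For the ring of integers of
a number field, this happens exactly when the class group has at most
two elements \cite{Carlitz}. General Dedekind domains are more
flexible. Their class groups are arbitrary by Claborn's theorem
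\cite{Claborn}, and some ideal classes may contain no prime ideal. This
led to a question that stayed open for a long time:
\begin{quote}
Do all abelian groups occur as class groups of half-factorial Dedekind
domains?
\end{quote}

The question can be stated inside the group. A subset $S$ of an abelian
group $G$ is \emph{half-factorial} if the monoid of zero-sum sequences
over $S$ is half-factorial, and $G$ occurs exactly when some such subset
generates it as a monoid \cite[Theorem~3.6]{ChapmanGeroldinger}.
Geroldinger and G\"obel found such subsets in all Warfield groups and
all countable groups. As a test case they proposed the torsion subgroup
$P_p$ of $\prod_{j\ge1}\Z/p^j\Z$ \cite{GeroldingerGoebel}. Kim
\cite{Kim} recently settled this case and answered the question in the
negative. In the statement of his theorem, a $p$-group $P$ is
\emph{$p$-adically separated} when $\bigcap_{r\ge1}p^rP=0$.

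\begin{maintheorem}[Kim]
The following hold for every prime $p$.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.2em]
\item Every $p$-adically separated abelian $p$-group $P$ generated by a
half-factorial subset satisfies
\[
 |P|\le\max\{\aleph_0,|P/pP|\}.
\]
\item No half-factorial subset generates $P_p$. Hence no half-factorial
Dedekind domain and no half-factorial Krull monoid has class group
$P_p$.
\item Whenever $\aleph_1\le\kappa\le2^{\aleph_0}$, some reduced abelian
$p$-group of cardinality $\kappa$ is generated by no half-factorial
subset. Among the abelian groups that are not class groups of
half-factorial Dedekind domains, the smallest have cardinality
$\aleph_1$.
\end{enumerate}
\end{maintheorem}

The only earlier proof known to us is that of \cite[\S3]{Kim}. It
passes to a finite subgroup, decomposes it into cyclic factors, and
constructs a direct summand generated by members of $S$ as the graph of
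a homomorphism. Two nearby generators of equal order then coincide
modulo this summand while keeping their order. This produces an atom
that violates the cross-number criterion of Skula and \'Sliwa.

Our proof replaces these steps by one invariant. The \emph{width} of
$s\in S$ is the largest number of nonzero components that $s$ can have
in a direct sum of subgroups generated by finite subsets of $S$. A
single identity between sequences shows that half-factoriality makes it
finite. If another generator $t$ is $p$-adically close to $s$, then
$t-s$ can be appended as one more component, so $t$ has larger width.
Thus every generator is a strict local minimum of the width, and there
are no more strict local minima than basic open sets. Since any finite
bound on each width suffices, the proof applies equally to generating
sets of finite elasticity. This extension appears to be new.

Two ideas come from \cite{Kim}: counting generators by cosets of the
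subgroups $p^rP$, and placing a highly divisible element in a subgroup
generated by selected members of $S$. In particular,
Lemma~\ref{lem:avoid} is a weak form of \cite[Lemma~3.2]{Kim}, which we
prove directly by a Nakayama-type argument. Refactoring a power of an
atom is the classical device behind the cross-number criterion
\cite[Lemma~3.2]{GaoGeroldinger}. The final count is the familiar proof
that a real function has only countably many strict local minima.

Section~\ref{sec:preliminaries} contains the notation and two published
results on class groups. Section~\ref{sec:width} contains the proof.

\section{Zero-sum sequences and class groups}\label{sec:preliminaries}

We fix terminology, following \cite{GHK}, and state the two results
that we quote. Both are also inputs to \cite{Kim}. They are needed only
for the assertions about domains and Krull monoids.

\subsection{Sequences and lengths}

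Groups are abelian and additive, and $\langle A\rangle$ is the subgroup
generated by $A$. A \emph{sequence} over a subset $S$ of a group is a
finite multiset of elements of $S$. We write sequences multiplicatively
and denote the sum of the terms of $C$ by $\sigma(C)$. In a torsion
group, every element of $\langle A\rangle$ is the sum of a sequence
over $A$. The sequences over $S$ with sum zero form a monoid $\B(S)$.
Its \emph{atoms} are the nonempty members that are not products of two
nonempty members, and every member is a product of atoms.

For a monoid $M$ in which every nonunit is a product of atoms, let
$\rho_k(M)$ be the supremum of all $\ell$ such that some product of $k$
atoms is also a product of $\ell$ atoms. The \emph{elasticity} of $M$
is $\sup_{k\ge1}\rho_k(M)/k$, and $M$ is \emph{half-factorial} if
$\rho_k(M)\le k$ for all $k\ge1$. We abbreviate $\rho_k(\B(S))$ to
$\rho_k(S)$.

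\subsection{Transfer and the countable case}

The nonzero elements of a Dedekind domain form a Krull monoid whose
divisor class group is the ideal class group. The standard transfer
theorem \cite[\S\S2.5 and~3.4]{GHK} therefore covers both settings.

\begin{theorem}\label{thm:transfer}
Let $M$ be a Krull monoid with class group $G$, and let $S\subseteq G$
be the set of classes containing prime divisors. Then $S$ generates
$G$, and $M$ and $\B(S)$ have the same sets of factorization lengths.
In particular, $\rho_k(M)=\rho_k(S)$ for all $k$.
\end{theorem}

The second result is \cite[Theorem~5.3]{GeroldingerGoebel}, combined
with \cite[Theorem~3.6]{ChapmanGeroldinger}. We use it only to see that
there is no counterexample of cardinality below $\aleph_1$.

\begin{theorem}[Geroldinger--G\"obel]\label{thm:countable}
Every countable abelian group is isomorphic to the class group of a
half-factorial Dedekind domain.
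\end{theorem}

\section{Width and the cardinality bound}\label{sec:width}

We prove one lemma that bounds widths and one that increases them.
Together they give the cardinality bound, which we then apply to $P_p$
and its subgroups.

\subsection{The width of a generator}

In this subsection, $P$ is an abelian $p$-group and $S$ is any
generating subset. A \emph{splitting} of $s\in S$ of \emph{size} $n$ is
an expression
\begin{equation}\label{eq:splitting}
 s=x_1+\cdots+x_n,\qquad 0\ne x_i\in\langle A_i\rangle,
\end{equation}
where $A_1,\ldots,A_n$ are finite subsets of $S$ and the sum
$\langle A_1\rangle+\cdots+\langle A_n\rangle$ is direct. Splittings
exist: take $n=1$ and $A_1=\{s\}$ if $s\ne0$, and $n=0$ if $s=0$. The
\emph{width} $w(s)$ is the supremum of the sizes of the splittings of
$s$.

A large splitting gives a long factorization.

\begin{lemma}\label{lem:bound}
If $s\in S$ has order $q$, then $w(s)+1\le\rho_q(S)$.
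\end{lemma}

\begin{proof}
Given a splitting \eqref{eq:splitting}, let $C$ be a shortest sequence
over $A_1\cup\cdots\cup A_n$ with sum $-s$. No nonempty subsequence of
$C$ has sum zero, so $sC$ is an atom. Write $C=C_1\cdots C_n$ with
$C_i$ a sequence over $A_i$. Comparing components in the equations
$\sigma(C)=-s$ and $qs=0$ gives $\sigma(C_i)=-x_i\ne0$ and $qx_i=0$.
Hence
\[
 (sC)^q=s^q\,C_1^q\cdots C_n^q
\]
writes a product of $q$ atoms as a product of $n+1$ nonempty zero-sum
sequences. Factoring these into atoms shows that $n+1\le\rho_q(S)$.
\end{proof}

The second lemma will supply an extra summand for a splitting.

\begin{lemma}\label{lem:avoid}
Let $r\ge1$, let $H$ be a subgroup of $P$ with $H\cap p^rP=0$, and let
$x\in p^rP$. Then there is a finite set $A\subseteq S$ with
$x\in\langle A\rangle$ and $H\cap\langle A\rangle=0$.
\end{lemma}

\begin{proof}
Choose a finite set $A\subseteq S$ that is minimal subject to
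$x\in p^r\langle A\rangle$. Suppose that
$0\ne h\in H\cap\langle A\rangle$. Write $h=p^j\sum_{a\in A}c_aa$ with
$j\ge0$ and integers $c_a$, one of which, say $c_b$, is prime to $p$.
Since $h\notin p^rP$, we have $j<r$, and so
\[
 \sum_{a\in A}c_a\,p^ra=p^{r-j}h\in H\cap p^rP=0.
\]
As $c_b$ is invertible modulo $\ord(b)$, this gives
$p^rb\in p^r\langle A\setminus\{b\}\rangle$. Thus $b$ can be removed
from $A$, contrary to minimality.
\end{proof}

\subsection{Counting local minima}

We obtain the cardinality bound under a hypothesis weaker than
half-factoriality.

\begin{theorem}\label{thm:cardinality}
Let $P$ be a $p$-adically separated abelian $p$-group with a generating
subset $S$ such that $\rho_k(S)<\infty$ for all $k\ge1$. Then
$|P|\le\max\{\aleph_0,|P/pP|\}$.
\end{theorem}

\begin{proof}
\emph{Step 1: every generator is a strict local minimum of the width.}
Let $s\in S$. By Lemma~\ref{lem:bound}, $n=w(s)$ is finite. Fix a
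splitting \eqref{eq:splitting} of size $n$. The subgroup
$H=\langle A_1\rangle\oplus\cdots\oplus\langle A_n\rangle$ is finite
and $P$ is separated, so $H\cap p^rP=0$ for some $r\ge1$. Put
$\Gamma_s=s+p^rP$. If $t\in S\cap\Gamma_s$ and $t\ne s$, then
Lemma~\ref{lem:avoid}, applied to $x=t-s$, shows that
\[
 t=x_1+\cdots+x_n+(t-s)
\]
is a splitting of size $n+1$. Hence $s$ is the unique element of least
width in $S\cap\Gamma_s$. In particular, the map $s\mapsto\Gamma_s$ is
injective.

\emph{Step 2: count the cosets.}
Put $\lambda=\max\{\aleph_0,|P/pP|\}$. A set of representatives for
$P/pP$ generates a subgroup $B$ with $|B|\le\lambda$ and $P=B+pP$.
Iterating gives $P=B+p^rP$ for all $r$, so the subgroups $p^rP$ have at
most $\lambda$ cosets altogether. Thus $|S|\le\lambda$ by Step~1, and
therefore $|P|\le\lambda$.
\end{proof}

\subsection{The counterexamples}

One construction treats $P_p$ and the smaller examples together.

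\begin{theorem}\label{thm:examples}
Let $\aleph_1\le\kappa\le2^{\aleph_0}$. There is a reduced $p$-group
$Q\subseteq P_p$ of cardinality $\kappa$, equal to $P_p$ if
$\kappa=2^{\aleph_0}$, such that every generating subset $S$ of $Q$ has
$\rho_k(S)=\infty$ for some $k$.
\end{theorem}

\begin{proof}
Integers prime to $p$ act invertibly on $\prod_j\Z/p^j\Z$, so $P_p$ is
a $p$-group. It contains $\prod_jp^{j-1}\Z/p^j\Z$ and hence has
cardinality $2^{\aleph_0}$. The $j$th coordinate vanishes on $p^jP_p$,
so all subgroups of $P_p$ are separated. They are therefore reduced,
that is, they have no nonzero divisible subgroup.

Let $B=\bigoplus_j\Z/p^j\Z$, a countable subgroup of $P_p$. If
$x\in P_p$ and $p^mx=0$, then the $j$th coordinate of $x$ is a multiple
of $p$ for every $j>m$. We can thus choose an element $\delta(x)$ of
the product with
\[
 x-p\,\delta(x)\in B.
\]
Since $p\,\delta(x)$ is torsion, $\delta(x)$ lies in $P_p$.

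Choose $X\subseteq P_p$ of cardinality $\kappa$, taking $X=P_p$ if
$\kappa=2^{\aleph_0}$. Let $Q$ be generated by $B$ and the iterates
$\delta^i(x)$ with $x\in X$ and $i\ge0$. Then $|Q|=\kappa$. Each of
these generators lies in $B+pQ$, so $Q/pQ$ is countable. Now apply
Theorem~\ref{thm:cardinality}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
A half-factorial set $S$ has $\rho_k(S)\le k$ for all $k$. Thus (1)
follows from Theorem~\ref{thm:cardinality}, and the first assertions of
(2) and (3) follow from Theorem~\ref{thm:examples}. By
Theorem~\ref{thm:transfer}, none of the groups in
Theorem~\ref{thm:examples} is the class group of a half-factorial Krull
monoid or Dedekind domain. The case $\kappa=2^{\aleph_0}$ completes
(2). The case $\kappa=\aleph_1$, together with
Theorem~\ref{thm:countable}, completes (3).
\end{proof}

\subsection{Concluding remarks}

Theorems~\ref{thm:transfer} and~\ref{thm:examples} give the following
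strengthening of (2) with no further argument.

\begin{corollary}\label{cor:elasticity}
Every Krull monoid $M$ with class group $P_p$ has $\rho_k(M)=\infty$
for some $k$. In particular, every Dedekind domain with class group
$P_p$ has infinite elasticity.
\end{corollary}

This also shows where the two proofs differ. The proof in \cite{Kim}
rests on its Theorem~3.3: distinct generators $s,t$ of the same order
$p^n$, with $p^{n-1}s\notin p^rP$, are incongruent modulo $p^rP$. That
statement fails if half-factoriality is weakened to finite elasticity.
For example, let $S=P=\Z/p\Z\oplus\Z/p^2\Z$. Atoms have at most $|P|$
terms, so the elasticity is finite, yet $s=(1,0)$ and $t=(1,p)$ violate
the statement with $n=r=1$. In the width argument, $r$ is chosen from a
largest splitting of $s$, and the orders of $s$ and $t$ never have to
be compared.

\begin{thebibliography}{9}

\bibitem{Carlitz}
L.~Carlitz, \emph{A characterization of algebraic number fields with
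class number two}, Proc. Amer. Math. Soc. \textbf{11} (1960), 391--392.

\bibitem{ChapmanGeroldinger}
S.~Chapman and A.~Geroldinger, \emph{Krull domains and monoids, their
sets of lengths, and associated combinatorial problems}, in
Factorization in Integral Domains, Lecture Notes in Pure and Appl.
Math., vol.~189, Marcel Dekker, New York, 1997, pp.~73--112.

\bibitem{Claborn}
L.~Claborn, \emph{Every abelian group is a class group}, Pacific J.
Math. \textbf{18} (1966), 219--222.

\bibitem{GaoGeroldinger}
W.~Gao and A.~Geroldinger, \emph{Half-factorial domains and
half-factorial subsets of abelian groups}, Houston J. Math.
\textbf{24} (1998), 593--611.

\bibitem{GeroldingerGoebel}
A.~Geroldinger and R.~G\"obel, \emph{Half-factorial subsets in infinite
abelian groups}, Houston J. Math. \textbf{29} (2003), 841--858.

\bibitem{GHK}
A.~Geroldinger and F.~Halter-Koch, \emph{Non-Unique Factorizations:
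Algebraic, Combinatorial and Analytic Theory}, Pure and Applied
Mathematics, vol.~278, Chapman \& Hall/CRC, Boca Raton, 2006.

\bibitem{Kim}
H.~Kim, \emph{Half-factorial generating sets and the realization of
Dedekind class groups}, preprint, 2026, arXiv:2611.19262.

\end{thebibliography}
\end{document}
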